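\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pparagraph}[1]{\bigskip\noindent{\bf #1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\zo}{\{0,1\}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FC}{\mathrm{FC}}
\newcommand{\mpc}{\mathsf{MPC}}
\newcommand{\ampc}{\mathsf{AMPC}}
\newcommand{\OCTC}{\textnormal{\textsc{1v2-Cycle}}}
\newcommand{\OCKC}{\textnormal{\textsc{1vk-Cycle}}}
\newcommand{\ans}{\textnormal{\textsc{answer}}}

\begin{document}

\title{The exact round complexity of one cycle versus two\\ in Adaptive Massively Parallel Computation}
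\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Charikar, Ma, and Tan proved that an adaptive massively parallel algorithm with I/O capacity $O(n^\eps)$ needs $\Omega(1/\eps)$ rounds to tell an $n$-cycle from two cycles of length $n/2$. Their randomized bound is about $1/(6\eps)$. It assumes that few values are written under each key of the shared memory, even on inputs that violate the promise. We strengthen this theorem in two ways:
\begin{itemize}
\item[$\circ$] \textsl{Exact bounds.} For every $\eps\in(0,1)$ and all large $n$, the optimal number of rounds in their model is exactly $\lceil \frac1\eps+\frac12\rceil$. With polynomially many machines it is exactly $\lceil \frac{3}{2\eps}+\|\frac1{2\eps}\|\rceil$, where $\|\cdot\|$ is the distance to the nearest integer. Randomness does not save a round.
\item[$\circ$] \textsl{Unbounded contention.} If any number of values may be written under a key, to be read one after another, then polynomially many machines need exactly $\lceil\frac1\eps\rceil+1$ rounds.
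\end{itemize}
For one cycle versus $k$ cycles we determine the trade-off between rounds and machines, for every $k$, up to an absolute additive constant. We also show that the randomized query complexity of this problem is $\Theta(n^2/k)$. The case $k=2$ was conjectured by Charikar, Ma, and Tan.
\end{abstract}

\section{Introduction}

In Massively Parallel Computation ($\mpc$), machines of unlimited computational power work in synchronous rounds, and each of them can receive and send only $S$ units of data per round. The adaptive model ($\ampc$) of Behnezhad et al.~\cite{BDE} places the messages of a round in a key-value store. A machine in the next round may choose each of its queries to the store after seeing the earlier responses.

The standard test case for both models is $\OCTC$: decide whether a graph is one cycle of length $n$ or two cycles of length $n/2$, given that it is one of the two. For $S=n^\eps$ it is conjectured to need $\Omega_\eps(\log n)$ rounds in $\mpc$. In $\ampc$ it can be solved in $O(1/\eps)$ rounds~\cite{BDE}, and Charikar, Ma, and Tan~\cite{CMT} proved a lower bound of the same order.

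\pparagraph{Our contributions.} We find the optimal number of rounds in the model of~\cite{CMT}, with no multiplicative or additive loss. We also remove the restriction on concurrent writes on which their proof depends, and we prove their conjecture on randomized query complexity.

\subsection{Background and motivation}

\noindent{\bf Lower bounds from polynomials.} Roughgarden, Vassilvitskii, and Wang~\cite{RVW} showed that few $\mpc$ rounds force low polynomial degree. Charikar et al.\ proved the analogous degree bound $S^{2R}$ for $R$ rounds of $\ampc$, and deduced the following.

\begin{theorem*}[\cite{CMT}]
An $\ampc$ algorithm for $\OCTC$ needs at least $\frac13\log_S(n/32)$ rounds if it is deterministic, and at least $\frac16\log_S(n/8)$ rounds if it errs with probability at most $1/6$.
\end{theorem*}

Combining their degree bound with the standard reduction from {\sc Parity} (see e.g.~\cite{DHHM}) raises both leading constants to $\frac12$. We regard this as known, and we are aware of no stronger bound. Lower bounds on rounds in older models that account for contention appear in~\cite{MR}.

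\pparagraph{The role of contention.} The model of~\cite{CMT} allows at most $S$ values under a key, and imposes this on \emph{every} input graph. The restriction is needed for the degree bound, since without it two rounds compute the {\sc Or} of any number of bits. We consider three models, defined in Section~\ref{sec:model}. The \emph{strict} model is that of~\cite{CMT}. The \emph{promise} model imposes the restriction only on inputs that satisfy the promise. The \emph{free} model drops it.

\subsection{This work}

Let $P$ be the number of machines per round, and let $\|t\|$ be the distance from $t$ to the nearest integer. Logarithms without a base are binary.

\begin{theorem}[Exact round complexity of $\OCTC$]\label{thm:main}
Fix $\eps\in(0,1)$ and $\delta\in[0,\frac12)$. For all sufficiently large even $n$, the optimal number of rounds for $\OCTC$ with I/O capacity $O(n^\eps)$ is as follows.
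\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{l|c|c}
 & n^3\le P\le 2^{n^{o(1)}} & P\text{ unrestricted}\\ \hline
\text{strict model} & \big\lceil \frac{3}{2\eps}+\|\frac1{2\eps}\|\big\rceil & \big\lceil\frac1\eps+\frac12\big\rceil\\
\text{promise model} & \big\lceil\frac1\eps\big\rceil+1 & \big\lceil\frac1{2\eps}+\frac12\big\rceil\\
\text{free model} & \big\lceil\frac1\eps\big\rceil+1 & 2
\end{array}
\]
More precisely, each entry is a lower bound for randomized algorithms with error $\delta$ and $S\le n^{\eps+o(1)}$, and is attained by a deterministic algorithm with $S=9\lceil n^\eps\rceil$.
\end{theorem}

For example, at $\eps=1/10$ the randomized bound of~\cite{CMT} is $2$ rounds. The true value in their model is $11$, and it is $15$ with polynomially many machines. The last row shows that the $\Omega(1/\eps)$ bound survives unbounded contention, and that some limit on $P$ is then necessary. The lower bounds of the left column also apply when $P<n^3$.

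\subsubsection{Extensions and implications}

Let $n=k\ell$ with $k\ge2$ and $\ell\ge3$. The problem $\OCKC$ has answer $1$ on an $n$-cycle and answer $0$ on $k$ disjoint $\ell$-cycles. It is treated in~\cite{CMT} for $k\le n^{1-\Omega(1)}$. The next theorem covers every $k$ and interpolates between the two columns above.

\begin{theorem}[Rounds versus machines for $\OCKC$]\label{thm:tradeoff}
Fix $\eps\in(0,1)$ and $\delta\in[0,\frac12)$. Let $n=k\ell$ be sufficiently large, $S=\lceil n^\eps\rceil$, and $P\ge n^3$. Put $B=S+\log P$ and $B'=\min\{B,S^2\}$. The optimal number of rounds for $\OCKC$, deterministic or with error $\delta$, differs by at most $5$ from
\[
\tfrac12\log_S n+\log_{B'}\ell\quad\text{(strict)},\qquad
\log_{B'}\ell\quad\text{(promise)},\qquad
\log_{B}\ell\quad\text{(free)}.
\]
\end{theorem}

Charikar et al.\ proved that $\OCKC$ has deterministic query complexity $\Omega(n^2/k^2)$. They conjectured that $\OCTC$ has randomized query complexity $\Omega(n^2)$. Both statements follow from a tight bound.

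\begin{theorem}[Randomized query complexity of $\OCKC$]\label{thm:query}
Solving $\OCKC$ with error $\delta<\frac12$ takes at least $(1-2\delta)\,n(\ell-1)/8$ adjacency-matrix queries. Deterministically, $n\ell$ queries suffice.
\end{theorem}

Our results leave the logarithmic-round conjecture for $\mpc$ open. They also do not cover stores that return the $i$-th value of a key at unit cost for arbitrary $i$; Remark~\ref{rem:barrier} explains the obstacle.

\subsubsection{Our approach and techniques}

An algorithm has to locate the edges in the adjacency matrix, and it has to follow them. In the strict model with polynomially many machines, the first task advances by a factor $S^2$ per round and the second by a factor $S$. The main difficulty is to show that the two costs add. We use three ingredients.

\begin{itemize}
\item[$\circ$] \textsl{Fractional certificates.} Their size grows by a factor of at most $7S^2$ per round (Section~\ref{sec:fc}). The argument descends from that of Cook, Dwork, and Reischuk~\cite{CDR} for exclusive writes. It is close to the bound of Ben-David, Hatami, and Tal~\cite{BHT} on fractional certificates in terms of unambiguous ones.

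\item[$\circ$] \textsl{A rewiring that preserves lengths.} The two-edge switch of~\cite{DHHM,CMT} can turn a given $n$-cycle into two equal cycles in only $n/2$ ways. We instead reverse and exchange segments, which hides each new edge among $\Omega(n^2)$ pairs (Section~\ref{sec:wiring}). Theorem~\ref{thm:query} then follows by an adversary argument in the manner of Aaronson~\cite{Aar06}.

\item[$\circ$] \textsl{Two switching lemmas} (Section~\ref{sec:switch}). We encode {\sc Parity} in a graph and relabel its vertices at random. The first lemma shows that this turns a function with fractional certificates of size $o(n)$ into a shallow decision tree, \emph{without fixing any variable of the {\sc Parity} instance}. The closest result we know is due to Agarwal and Ben-David~\cite{AB}, who approximate functions with small fractional certificates by shallow trees after a random restriction. The second lemma handles the remaining rounds, whatever their contention, in the way Beame and H{\aa}stad~\cite{BH} handle concurrent-write PRAMs. It is a variant of H{\aa}stad's lemma~\cite{Has} and of Kumar's extension of it~\cite{Kum}, and its proof uses Razborov's encoding~\cite{Raz} in the probabilistic form of~\cite{Lyu,Kum}.
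\end{itemize}

The matching algorithms (Section~\ref{sec:upper}) are built from pointer jumping and exhaustive guessing.

\section{The $\ampc$ model}\label{sec:model}

There are stores $\D_0,\dots,\D_R$. The store $\D_0$ has one key for each pair of vertices in $[n]$, holding that entry of the adjacency matrix. In round $r$ each of $P$ machines adaptively queries $\D_{r-1}$. It then writes to $\D_r$ a list of at most $S$ key-value pairs, its \emph{output}, which is determined by the responses. A graph is \emph{valid} if it satisfies the promise. An algorithm is \emph{correct} on a valid graph if $\D_R$ consists of the single pair $(\ans,b)$, where $b$ is the right answer.

\pparagraph{The strict and promise models.} A query returns the \emph{content} of a key, which is the multiset $W$ of its values, and costs $\max\{1,|W|\}$. On a valid input no machine may spend more than $S$ in a round. On an invalid input, a machine that spends more stops and writes nothing. In the strict model no key receives more than $S$ values on any input. In the promise model this is required on valid inputs only.

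\pparagraph{The free model.} A key may receive any number of values. They are ordered by the index of the writer, and then by their order in its output. A read of a key returns the first value that the machine has not yet read, or reports that none is left. A machine may make $2S$ reads. Since $|W|+1\le2\max\{1,|W|\}$, a strict or promise algorithm can be run in the free model, and each machine keeps its output on valid inputs.

\pparagraph{Conventions.} A randomized algorithm is a distribution over deterministic algorithms of the given model. It has error $\delta$ if it is correct with probability at least $1-\delta$ on each valid input. By adding rounds that copy the answer, we assume that all algorithms in the support have the same number of rounds. Throughout,
\[
\gamma=1-2\delta>0 .
\]
The lower bounds allow keys and values of any length. Our algorithms use values of $O(\log n)$ bits and keys of $O(\log(nP))$ bits. We write $D(f)$ for the decision tree depth of a function $f$ on the Boolean cube, with any range, and $x^I$ for $x$ with the coordinates in $I$ flipped. We abbreviate $x^{\{j\}}$ to $x^j$.

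\begin{remark}[Indexed access]\label{rem:barrier}
In~\cite{BDE} a machine may ask directly for the $i$-th value under a key. One such query tests whether there are at least $i$ values. A layered majority circuit of depth $d$ can then be evaluated in $d+1$ rounds with a machine for each wire: it tests the key of its source gate, and writes under the key of its target gate if the wire carries a $1$. Now $\OCTC$ is solvable in logarithmic space. So an $\Omega(1/\eps)$ bound against all polynomial numbers of machines with indexed access would imply $\mathsf{L}\not\subseteq\mathsf{TC}^0$.
\end{remark}

\section{Efficient $\ampc$ Algorithms Imply Small Fractional Certificates}\label{sec:fc}

\begin{definition}[Fractional certificate complexity~\cite{Aar08,Tal,GSS}]
Let $f$ be a function on $\zo^N$. A \emph{fractional certificate} of $f$ at $x$ is a vector $w\in\mathbb R_{\ge0}^N$ such that $w(I):=\sum_{i\in I}w_i\ge1$ whenever $f(x^I)\ne f(x)$. Its \emph{size} is $w([N])$. We let $\FC(f)$ be the maximum over $x$ of the least size of a fractional certificate at $x$.
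\end{definition}

\begin{fact}\label{fact:fc}
(a) If $f$ can be computed by adaptively evaluating at most $s$ functions, each with $\FC\le F$, then $\FC(f)\le sF$. In particular, $\FC(f)\le D(f)$.

(b) Fix $x$, and let $I$ be a random set that contains each coordinate with probability at most $p$. The probability that $f(x^{I'})\ne f(x)$ for some $I'\subseteq I$ is at most $p\,\FC(f)$.
\end{fact}

\begin{proof}
For (a), add the certificates at $x$ of the functions evaluated on $x$. For (b), apply Markov's inequality to $w(I)$, where $w$ is an optimal certificate at $x$.
\end{proof}

\begin{theorem}\label{thm:growth}
Let $G(x)$, $x\in\zo^N$, be a family of graphs in which each matrix entry depends on at most one coordinate of $x$. Consider a deterministic algorithm in the strict model, or in the promise model if every $G(x)$ is valid. As functions of $x$, the content of each key of $\D_r$ has $\FC\le(7S^2)^r$, and the output of each machine of round $r\ge1$ has $\FC\le S(7S^2)^{r-1}$.
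\end{theorem}

\begin{proof}
The keys of $\D_0$ have $\FC\le1$. The output of a machine is determined by the contents of at most $S$ adaptively chosen keys, since one more query exceeds the budget whatever the response. By Fact~\ref{fact:fc}(a) and induction, it suffices to show the following: if all outputs of a round have $\FC\le a$, then the content of each key $\kappa$ after that round has $\FC\le7Sa$.

Fix $x$. At most $S$ machines write under $\kappa$ on $x$. The sum of their certificates has size at most $Sa$, and gives weight at least $1$ to each set whose flip changes one of their outputs. Any other set whose flip changes the content belongs to
\[
\mathcal I=\{I:\text{some machine writes under $\kappa$ on $x^I$ but not on $x$}\}.
\]
Assume $\mathcal I\ne\emptyset$, and let $V$ be the least size of a nonnegative vector giving weight at least $1$ to all members of $\mathcal I$. We must show that $V\le6Sa$.

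By linear programming duality there is a distribution on $\mathcal I$ under which each coordinate appears with probability at most $1/V$. Draw $M=2S$ independent sets $I_1,\dots,I_M$ from it. Let $v_j$ be the first machine witnessing $I_j\in\mathcal I$, and let $z=x^{I_1\cup\dots\cup I_M}$.

Condition on $I_j$. The inputs $z$ and $x^{I_j}$ differ only within the other sets. By Fact~\ref{fact:fc}(b) at $x^{I_j}$, machine $v_j$ fails to write under $\kappa$ on $z$ with probability at most $(M-1)a/V$. For $i\ne j$, the event $v_i=v_j$ implies that $v_j$ has different outputs on $x$ and $x^{I_i}$. By Fact~\ref{fact:fc}(b) at $x$, it has probability at most $a/V$.

The number of distinct machines writing under $\kappa$ on $z$ is at least $M$, minus the number of failures, minus the number of coinciding pairs. It is also at most $S$. Taking expectations,
\[
S\ \ge\ M-\frac32M(M-1)\frac aV\ \ge\ 2S-\frac{6S^2a}{V}.
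\]
Hence $V\le6Sa$.
\end{proof}

\section{Round Lower Bounds for Any Number of Machines via Rewiring}\label{sec:wiring}

\subsection{A Rewiring That Hides Its New Edges}

Fix $\lambda\ge2$, left terminals $a_1,\dots,a_k$, right terminals $b_1,\dots,b_k$, and $k(\lambda-1)$ inner vertices. For a permutation $\tau$ of $[k]$, a \emph{$\tau$-wiring} is a list of $k$ paths of length $\lambda$, the $i$-th going from $a_i$ to $b_{\tau(i)}$, that together use each inner vertex once. For $\lambda\ge3$ we also allow the \emph{closed} case, in which $b_i=a_i$ for all $i$. In unions and differences, a wiring stands for its set of undirected edges.

\begin{lemma}\label{lem:wiring}
For every $\tau$ there is a random pair consisting of an identity wiring $X^0$ and a $\tau$-wiring $X^1$ such that, for both $c\in\zo$ and every pair of vertices $e$,
\[
\Pr\big[e\in X^{1-c}\setminus X^c\ \big|\ X^c\big]\le\frac{4}{k\lambda(\lambda-1)} .
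\]
\end{lemma}

\begin{proof}
Choose independently and uniformly an identity wiring $X^0$, a pair of integers $0\le\alpha<\beta\le\lambda-1$, and a permutation $\pi$ of $[k]$. Number the positions on each path from $0$ to $\lambda$. Cut each path into a head (positions $0$ to $\alpha$), a middle ($\alpha+1$ to $\beta$), and a tail ($\beta+1$ to $\lambda$). Path $i$ of $X^1$ consists of head $i$, then middle $\pi(i)$ \emph{reversed}, then tail $\tau(i)$.

Condition on $X^0$. An edge of $X^1\setminus X^0$ is of one of two kinds. It joins position $\alpha$ of some path $i$ to position $\beta$ of path $\pi(i)$, or it joins position $\alpha+1$ of path $\pi(i)$ to position $\beta+1$ of path $\tau(i)$. Even in the closed case, the vertices at positions $0,\dots,\lambda-1$ are all distinct, as are those at positions $1,\dots,\lambda$. So for $e$ to be of a given kind, each of $\alpha,\beta,i,\pi(i)$ must take a value determined by $e$. This has probability at most $1/(k\binom\lambda2)$, which proves the case $c=0$.

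For fixed $(\alpha,\beta,\pi)$, the map $X^0\mapsto X^1$ is a bijection onto the $\tau$-wirings. Its inverse is the same operation with $\pi^{-1}$ and $\tau^{-1}$. Thus $X^1$ is independent of $(\alpha,\beta,\pi)$, and the same count proves the case $c=1$.
\end{proof}

\subsection{Query and Round Complexity of $\OCKC$}

\begin{lemma}\label{lem:fclower}
Let $f$ be a random function on all $n$-vertex graphs that gives the answer to $\OCKC$ with probability at least $1-\delta$ on each valid graph. Then some $f$ in the support has $\FC(f)\ge\gamma n(\ell-1)/8$.
\end{lemma}

\begin{proof}
Use the closed case of Lemma~\ref{lem:wiring}, with $\lambda=\ell$ and $\tau$ a $k$-cycle. Then $X^0$ consists of $k$ cycles of length $\ell$, and $X^1$ is an $n$-cycle. By averaging, some fixed $f$ has $\Pr[f(X^0)\ne f(X^1)]\ge\gamma$. By Fact~\ref{fact:fc}(b), for both values of $c$,
\[
\Pr[f(X^c)\ne f(X^0\cup X^1)]\le\frac{4\,\FC(f)}{n(\ell-1)} .
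\]
A union bound finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:query}]
The lower bound follows from Lemma~\ref{lem:fclower} and $\FC\le D$. For the upper bound, walk $\ell$ steps from vertex $1$, reading one row of the matrix per step, and test whether the walk has returned.
\end{proof}

Applying Lemma~\ref{lem:fclower} and Theorem~\ref{thm:growth} to the content of the key $\ans$ gives the following.

\begin{corollary}\label{cor:strict}
An $R$-round strict algorithm for $\OCKC$ with error $\delta$ has $(7S^2)^R\ge\gamma n(\ell-1)/8$.
\end{corollary}

\subsection{The Last Round}

To obtain the exact bound, we show that concurrent writes are nearly useless in the last round.

\begin{theorem}\label{thm:last}
Let $S\le n$. An $R$-round strict algorithm for $\OCTC$ with error $\delta$ has
\[
S(7S^2)^{R-1}=\Omega_\delta(n^2/\log^2n).
\]
\end{theorem}

\begin{proof}
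Put $a=S(7S^2)^{R-1}$ and $t=\lceil(4/\gamma)\log(8S/\gamma)\rceil$, and let $n$ be large. Arrange $t$ gadgets with $k=2$ in a ring. The right terminals of each gadget are the left terminals of the next, and the gadgets are otherwise disjoint. Choose their lengths to be at least $\lfloor n/(2t)\rfloor$ and to sum to $n/2$. Independently in each gadget $j$, draw $(X_j^0,X_j^1)$ from Lemma~\ref{lem:wiring}, with $\tau$ the transposition. Let $p=O(t^2/n^2)$ be the largest of the bounds that the lemma gives. A pair of vertices can be an edge in at most one gadget. We suppose that $pa\le\gamma/4$ and derive a contradiction.

For $y\in\zo^t$, $j\in[t]$, and $c\in\zo$, define
\[
H_y=\bigcup_iX_i^{y_i},\qquad Z=\bigcup_i(X_i^0\cup X_i^1),\qquad
Z_{j,c}=X_j^c\cup\bigcup_{i\ne j}(X_i^0\cup X_i^1).
\]
The graph $H_y$ is valid, and its answer is the parity of $y$. Draw $y$ and $j$ uniformly, and fix the coins of the algorithm so that it errs on $H_y$ with probability at most $\delta$. Call $y$ \emph{good} if the algorithm is correct on $H_y$. Then $y$ and $y^j$ are both good with probability at least $\gamma$.

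For good $y$, a unique machine $v$ writes the answer $b$ on $H_y$. Let $h_y$ be the Boolean function on all graphs that indicates whether $v$ writes $(\ans,b)$ in round $R$. It is determined by $H_y$, and $\FC(h_y)\le a$ by Theorem~\ref{thm:growth}. Call $y$ \emph{stable} if it is good and $h_y(H)=1$ for all $H$ with $H_y\subseteq H\subseteq Z$. We use Fact~\ref{fact:fc}(b) twice.
\begin{itemize}
\item[$\circ$] Condition on $y$ and all $X_i^{y_i}$. Each pair lies in $Z\setminus H_y$ with probability at most $p$. So the probability that $y$ is good but not stable is at most $pa$.
\item[$\circ$] Condition in addition on $j$ and $X_j^{1-y_j}$. This fixes $H_{y^j}$, and each pair lies in $Z_{j,1-y_j}\setminus H_{y^j}$ with probability at most $p$. If $y$ and $y^j$ are good then $h_y(H_{y^j})=0$. So the probability that both are good and $h_y(Z_{j,1-y_j})=1$ is at most $pa$.
\end{itemize}
For a function $h$, let $J(h)=\{i:h(Z_{i,0})\ne h(Z_{i,1})\}$. A stable $y$ has $h_y(Z_{i,y_i})=1$ for all $i$. Hence, with probability at least $\gamma-2pa\ge\gamma/2$, the string $y$ is stable and $j\in J(h_y)$. It follows that
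\begin{equation}\label{eq:stable}
\Pr\big[y\text{ is stable and }|J(h_y)|\ge\gamma t/4\big]\ge\gamma/4 .
\end{equation}

Now fix all the wirings. A stable $y$ has $h_y(Z)=1$. At most $S$ values are written under $\ans$ on $Z$, so $h_y$ is one of at most $S$ functions $h$. Given $h$, the equation $h(Z_{i,y_i})=1$ determines $y_i$ for every $i\in J(h)$. The probability in~\eqref{eq:stable} is therefore at most $S2^{-\gamma t/4}\le\gamma/8$, a contradiction.
\end{proof}

\section{Round Lower Bounds for Few Machines via Switching Lemmas}\label{sec:switch}

\subsection{Encoding {\sc Parity}}

Let $m=\lfloor\ell/2\rfloor$. For $x\in\zo^m$ we define a graph $G_x$ on the set $\Z_\ell\times\Z_k$ of \emph{positions}. Consider the involutions $\tau_1(i)=-i$ and $\tau_2(i)=1-i$ of $\Z_k$. For $1\le j\le m$ let $\sigma_j=\tau_1^{x_j}$ and $\sigma_{m+j}=\tau_2^{x_j}$. If $\ell$ is odd, let $\sigma_\ell$ be the identity. The edges of $G_x$ join $(j-1,i)$ to $(j,\sigma_j(i))$, for $1\le j\le\ell$ and $i\in\Z_k$.

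The product $\sigma_\ell\cdots\sigma_1$ is the identity if $x$ has even weight, and is $i\mapsto i+1$ otherwise. Thus $G_x$ is valid and its answer is the parity of $x$. Each matrix entry depends on at most one variable, and the edges at one position depend on at most two. The union $U=\bigcup_xG_x$ has maximum degree at most $4$. For a bijection $\phi$ from $[n]$ to the positions, let $G_x^\phi$ be the graph on $[n]$ that $\phi$ maps to $G_x$.

\begin{lemma}\label{lem:parity}
An $R$-round promise algorithm for $\OCKC$ with error $\delta$ has $S(7S^2)^{R-1}\ge\gamma m$. A one-round free algorithm with error $\delta$ has $2S\ge\gamma m$.
\end{lemma}

\begin{proof}
Fix any $\phi$. By averaging, there are coins and an $x$ such that the algorithm is correct on $G^\phi_x$, and on $G^\phi_{x^j}$ for at least $\gamma m$ indices $j$. Each of these flips changes the output of the machine that writes the answer on $G_x^\phi$. That output therefore has $\FC\ge\gamma m$ as a function of $x$. Apply Theorem~\ref{thm:growth} in the first case and Fact~\ref{fact:fc}(a) in the second.
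\end{proof}

\subsection{Round Complexity of $\OCKC$}

We state the two switching lemmas here and prove them in Sections~\ref{sec:relabel} and~\ref{sec:lists}.

\begin{lemma}[Switching by relabeling]\label{lem:relabel}
Let $f$ be a function on all $n$-vertex graphs that is computed by adaptively evaluating at most $s$ functions, each with $\FC\le F\le n/1400$. For a uniformly random $\phi$ and every positive integer $t\ge1400sF/n$,
\[
\Pr_\phi\big[D\big(x\mapsto f(G_x^\phi)\big)>4t\big]\le2^{-t}.
\]
\end{lemma}

An \emph{$(s,d)$-list tree} is a rooted tree of depth at most $s$ with labeled leaves. Each inner node carries a list of terms (conjunctions) of at most $d$ literals, ending with the empty term, and has a child for each term. An input moves to the child of the first term it satisfies. A \emph{$p$-random restriction} leaves each variable live with probability $p$ and otherwise fixes it uniformly, independently for all variables.

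\begin{lemma}[Switching for list trees]\label{lem:lists}
Let $f$ be computed by an $(s,d)$-list tree with $d\ge1$, and let $\rho$ be a $\frac1{32d}$-random restriction. Then $\Pr[D(f|_\rho)\ge t]\le2^{s+1-t}$ for every integer $t\ge1$.
\end{lemma}

List trees describe one round, regardless of contention.

\begin{lemma}\label{lem:round}
Consider a deterministic algorithm in any of the three models, on a family of valid graphs indexed by a Boolean cube. If the output of every machine in some round has $D\le d$, then the output of every machine in the next round has a $(2S,d)$-list tree.
\end{lemma}

\begin{proof}
We may work in the free model. The \emph{origin} of a value is the pair formed by the index of its writer and its place in that writer's output. Each read is a node of the tree, and the path to the node determines the earlier responses and their origins. Suppose the next read is of key $\kappa$. Go through the machines of the previous round in order. For each, list the terms of those leaves of its decision tree at which it writes under $\kappa$ a value whose origin is later than all origins already read from $\kappa$. End with the empty term, which stands for ``none left.'' The first satisfied term determines the response and its origin.
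\end{proof}

\begin{theorem}\label{thm:master}
Consider an algorithm for $\OCKC$ with error $\delta$, $P$ machines, and $R\le n$ rounds. Let $0\le r<R$, where $r=0$ unless the algorithm is strict, and suppose that $F:=(7S^2)^r\le n/1400$. Put
\[
\Lambda=\lceil\log(8Pn/\gamma^2)\rceil,\qquad
d_0=4\big(\lceil2800SF/n\rceil+\Lambda\big),\qquad L=2S+1+\Lambda .
\]
Then $d_0\,(32L)^{R-r-1}\ge\gamma m/2$.
\end{theorem}

\begin{proof}
Let $h=R-r-1$, and let $d_i=L$ for $i\ge1$. Draw independently the coins of the algorithm, a uniform $\phi$, a uniform $x\in\zo^m$, and a chain $[m]=T_0\supseteq T_1\supseteq\dots\supseteq T_h$. Here $T_i$ keeps each element of $T_{i-1}$ independently with probability $1/(32d_{i-1})$. Let $\rho_i$ fix the variables outside $T_i$ according to $x$. We run the algorithm on the family $(G^\phi_y)_{y\in\zo^m}$. Say that \emph{step $i$ succeeds} if, under $\rho_i$, the output of every machine of round $r+1+i$ has decision tree depth at most $d_i$.

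As functions on all graphs, the keys of $\D_r$ have $\FC\le F$. This is trivial for $r=0$, and is Theorem~\ref{thm:growth} otherwise. By Lemma~\ref{lem:relabel} with $s=2S$, step $0$ fails with probability at most $P2^{-\Lambda}$. For $i\ge1$, condition on the coins, $\phi$, and $\rho_0,\dots,\rho_{i-1}$, and suppose step $i-1$ succeeds. Then $\rho_i$ is a $\frac1{32d_{i-1}}$-random restriction of the live variables. By Lemmas~\ref{lem:round} and~\ref{lem:lists}, step $i$ fails with probability at most $P2^{-\Lambda}$. So the event $\mathcal E$ that some step fails has probability at most $RP2^{-\Lambda}\le\gamma^2/8$.

Let $\mu=\E|T_h|$. By construction $md_h/\mu=d_0(32L)^h$, so we must prove $d_h\ge\gamma\mu/2$. We may assume $\mu\ge1$, and then $\E|T_h|^2\le\mu^2+\mu\le2\mu^2$.

Let $Y$ count the $j\in T_h$ for which the algorithm is correct on both $G_x^\phi$ and $G_{x^j}^\phi$. Since $T_h$ is independent of the coins, $\phi$, and $x$, we have $\E Y\ge\gamma\mu$. Suppose $\mathcal E$ does not occur and the algorithm is correct on $G_x^\phi$. The decision tree of the machine that writes the answer reads at most $d_h$ variables of $T_h$ on $x$. After a flip of any other variable of $T_h$, it writes the same answer, which is now wrong. Thus $Y\le d_h$ outside $\mathcal E$. By Cauchy--Schwarz,
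\[
\gamma\mu\le\E Y\le d_h+\sqrt{\E|T_h|^2\cdot\Pr[\mathcal E]}\le d_h+\gamma\mu/2. \qedhere
\]
\end{proof}

\begin{corollary}\label{cor:general}
There is a constant $C=C(\delta)$ with the following property for all $S$ and all $P\ge n\ge C$. In each of the three models, an algorithm for $\OCKC$ with error $\delta$ has
\[
R\ge\frac{\log\ell}{\log(C(S+\log P))}.
\]
In the strict model, $\frac{\log(n/C)}{\log(7S^2)}-1$ may be added to the right-hand side.
\end{corollary}

\begin{proof}
We may assume $R\le n$. In Theorem~\ref{thm:master} both $d_0$ and $L$ are $O_\delta(S+\log P)$, and $m\ge\ell/3$. Hence $(C(S+\log P))^{R-r}\ge\ell$. Take $r=0$ for the first statement. For the second, take the largest $r$ with $(7S^2)^r\le\gamma n/1400$. It satisfies $r<R$ by Corollary~\ref{cor:strict}.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}]
Let $u=1/\eps$. We may assume that $R$ is bounded by a constant. Since $R$ is an integer, a bound $R\ge c-o(1)$ gives $R\ge\lceil c\rceil$ for large $n$.

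For unrestricted $P$, Theorem~\ref{thm:last} gives $2R-1\ge2u-o(1)$ in the strict model. Lemma~\ref{lem:parity} gives $2R-1\ge u-o(1)$ in the promise model, and $R\ge2$ in the free model.

Now let $\log P\le n^{o(1)}$. Taking logarithms to base $n^\eps$ in Theorem~\ref{thm:master} gives
\[
\max\{0,2r+1-u\}+R-r-1\ge u-o(1),
\]
that is, $R\ge u+\min\{r+1,u-r\}-o(1)$. With $r=0$ we get $R\ge u+1-o(1)$ in all three models. In the strict model take $r=\lceil u/2\rceil-1$. Then $2r<u$, so $F=o(n)$, and $r<R$ by Corollary~\ref{cor:strict}. As $r<u/2\le r+1$, we have $\min\{r+1,u-r\}=u/2+\|u/2\|$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:tradeoff}]
In the free model, and in the other two when $B\le S^2$, use Corollary~\ref{cor:general}. When $B>S^2$, use Corollary~\ref{cor:strict} in the strict model and Lemma~\ref{lem:parity} in the promise model. Each bound falls short of the stated expression by at most $1+o(1)$.
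\end{proof}

\begin{remark}[List inputs]
The bound $R\ge\lceil1/\eps\rceil$ for $P\le2^{n^{o(1)}}$ holds in the free model even if the graph is given by an edge list or by adjacency lists. Listing the edges of $G_x$ layer by layer, or the neighbors of each position, makes each entry depend on at most two variables. So in the proof of Theorem~\ref{thm:master}, with $r=0$, step $0$ always succeeds with $d_0=4S$. The other steps are unchanged.
\end{remark}

\subsection{Proof of Lemma~\ref{lem:relabel}}\label{sec:relabel}

We define a weighted count of ways to reveal $\phi$ two vertices at a time. The count is at least $1$ when the decision tree depth is large, but its expectation is small.

View the computation of $f$ as a tree of depth at most $s$ in which node $\nu$ evaluates $f_\nu$. A \emph{state} consists of
\begin{itemize}
\item[$\circ$] a node $\nu$;
\item[$\circ$] an injection $\eta$ from a set $A\subseteq[n]$ to the positions;
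\item[$\circ$] an assignment $\xi$ to the variables that affect the edges at the positions $\eta(A)$.
\end{itemize}
The initial state has $\nu$ the root and $A=\emptyset$. A state determines a graph $z$ on $[n]$. Its edges are the pairs inside $A$ that $\eta$ maps to edges of $G_x$, for any $x$ extending $\xi$. If $\nu$ is not a leaf, fix a fractional certificate $w$ of $f_\nu$ at $z$ of size at most $F$. It depends only on the state.

Let $\phi$ extend $\eta$. Call a pair $e\not\subseteq A$ \emph{open} if $\phi(e)$ is an edge of $U$, and let $O$ be the set of open pairs. For every $x$ extending $\xi$, the graphs $G_x^\phi$ and $z$ differ only within $O$. Consequently,
\begin{equation}\label{eq:settled}
w(O)<1\quad\Longrightarrow\quad f_\nu(G_x^\phi)=f_\nu(z)\ \text{ for all $x$ extending $\xi$}.
\end{equation}
There are two kinds of move from a state whose node is not a leaf.
\begin{itemize}
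\item[$\circ$] An \emph{advance} replaces $\nu$ by its child for the value $f_\nu(z)$. It has weight $1$.
\item[$\circ$] An \emph{exposure} of an open pair $e$ adds its endpoints to $A$, extends $\eta$ according to $\phi$, and extends $\xi$ to the at most four new variables in any of at most $16$ ways. Each such move has weight $w_e$.
\end{itemize}
The weight of a sequence of moves is the product of their weights. For $j\ge1$, a \emph{$j$-run} is a sequence of moves with exactly $j$ exposures that ends in an exposure. The only $0$-run is the empty sequence. Let $W_t(\phi)$ be the total weight of the $t$-runs from the initial state.

\begin{claim}\label{cl:large}
If $g(x):=f(G_x^\phi)$ has $D(g)>4t$, then $W_t(\phi)\ge1$.
\end{claim}

\begin{proof}
Call a state \emph{faithful} if $\phi$ extends $\eta$ and the computation on $G_x^\phi$ passes through $\nu$ for all $x$ extending $\xi$. The initial state is faithful. We show that from a faithful state with $D(g|_\xi)>4(j-1)$, the $j$-runs have total weight at least $1$. We use induction on $j$, and for fixed $j$ on the height of $\nu$. The case $j=0$ is trivial.

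Let $j\ge1$. Then $g|_\xi$ is not constant, so $\nu$ is not a leaf. If $w(O)<1$, then by~\eqref{eq:settled} the advance leads to a faithful state with the same $\xi$, and the inner induction applies. Suppose $w(O)\ge1$. For each $e\in O$, some assignment to the at most four new variables lowers the decision tree depth by at most $4$. That exposure leads to a faithful state from which the $(j-1)$-runs have total weight at least $1$. Summing over $e$ gives at least $w(O)\ge1$.
\end{proof}

\begin{claim}\label{cl:small}
If $t\le n/4$, then $\E_\phi W_t(\phi)\le\binom{s+t}{t}(128F/n)^t$.
\end{claim}

\begin{proof}
A $t$-run has at most $s$ advances, so there are at most $\binom{s+t}t$ patterns of advances and exposures. Fix a pattern. We track the expected total weight of the sequences that follow its successive prefixes. An advance does not increase this quantity.

Consider a sequence of moves that is possible for some $\phi$, has fewer than $t$ exposures, and ends in a state $(\nu,\eta,\xi)$. We regard the sequence as recording all its states. It is then possible for exactly those $\phi$ that extend $\eta$, and its weight does not depend on $\phi$. Condition on $\phi$ extending $\eta$. Let $e=\{a,b\}$ with $b\notin A$. Given also $\phi(a)$, the position $\phi(b)$ is uniform among at least $n-|A|-1\ge n/2$ positions. At most four of them are adjacent to $\phi(a)$ in $U$. Hence $e$ is open with probability at most $8/n$, and the exposures from this state have expected total weight at most $16\cdot F\cdot8/n$. So each exposure in the pattern multiplies the tracked quantity by at most $128F/n$.
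\end{proof}

If $t>n/4$, the lemma holds because there are only $m\le n$ variables. Otherwise, the two claims and Markov's inequality bound the probability in the lemma by
\[
\binom{s+t}{t}\Big(\frac{128F}{n}\Big)^t\le\Big(\frac{350F}{n}\Big(1+\frac st\Big)\Big)^t\le\Big(\frac14+\frac14\Big)^t ,
\]
where we used $\binom{s+t}t\le(\mathrm e(1+s/t))^t$ and $128\,\mathrm e<350$. \qed

\subsection{Proof of Lemma~\ref{lem:lists}}\label{sec:lists}

Put $p=1/(32d)$. Generate $\rho$ from a uniform string $x$ and an independent $p$-random live set $T$. We evaluate $f|_\rho$ in stages, starting at the root. A stage takes the first term of the current list that is not falsified by $\rho$ and the answers so far. It queries all unassigned variables of this term, and moves to the term's child if the term is then satisfied. A stage without queries always moves to a child.

For each $\rho$ with $D(f|_\rho)\ge t$, fix an execution with at least $t$ queries, and stop it at the end of the stage that contains the $t$-th query. Let $I\subseteq T$ be the set of queried variables, and let $j=|I|\ge t$. There are at most $s+j$ stages. As \emph{advice}, record the number of queries in each stage, padded with zeros to $s+j$ entries. Also record, for each query, the place of its variable in the term and the answer. For given $j$ there are at most $2^{s+2j}(2d)^j=2^s(8d)^j$ advice strings. Let $\sigma$ give each variable of $I$ the value required by the term in whose stage it was queried.

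If $x$ agrees with $\sigma$, then $x$ and the advice determine $I$, without knowledge of $T$. To see this, suppose the earlier stages have been recovered, and overwrite $x$ with their answers. The resulting string satisfies the term of the next stage and falsifies all terms before it in the current list. This identifies the term. The advice identifies its queried variables and their answers. After overwriting these too, we see whether the term is still satisfied, which gives the next node.

Let $q_j$ be the probability that $D(f|_\rho)\ge t$ and $|I|=j$. Given such a $\rho$, the string $x$ agrees with $\sigma$ with probability $2^{-j}$. On the other hand, for fixed $x$ and advice, a decoded set of size $j$ lies in $T$ with probability $p^j$. Hence $2^{-j}q_j\le2^s(8dp)^j$, so $q_j\le2^{s-j}$. Summing over $j\ge t$ proves the lemma. \qed

\section{Matching Deterministic Algorithms}\label{sec:upper}

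In this section $S\ge8$ and $s=\lfloor S/2\rfloor$.

\subsection{Locating and Following the Edges}

Say that a store has \emph{lookup cost $c$} if, on valid inputs, the two neighbors of any vertex can be read from it at cost at most $c$.

\begin{lemma}\label{lem:locate}
With $n^2$ machines, one round of the promise model produces a store of lookup cost $2$. For $r\ge1$, $r$ rounds of the strict model produce a store of lookup cost $\lceil n/s^{2r}\rceil+1$.
\end{lemma}

\begin{proof}
In the promise model, use a machine for each pair $\{a,b\}$. If the pair is an edge, it writes $b$ under key $a$ and $a$ under key $b$.

In the strict model, split each row of the matrix into level-$j$ intervals of $s^{2j}$ consecutive entries, the last possibly shorter. On valid inputs, after round $j$ the key of a level-$j$ interval holds the neighbors that lie in it. The level-$(j-1)$ subintervals of this interval form at most $s$ groups of at most $s$ each. In round $j$ one machine reads each group, from the matrix itself if $j=1$. It writes the neighbors it finds, unless there are more than two. On every input a key receives at most $2s$ values. On valid inputs, reading $i$ keys of one row costs at most $i+1$, which gives both the capacity bound and the lookup cost.
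\end{proof}

Let $\Omega=[n]\times\{1,2\}\times\{0,\dots,\ell\}$, so that $|\Omega|\le n^3$. The element $(a,i,c)$ describes a walk that has made $c$ steps, is at vertex $a$, and is about to go to the $i$-th smallest neighbor of $a$. A valid graph defines a map $\psi:\Omega\to\Omega$. For $c<\ell$ it makes this step, points away from $a$, and increases $c$. For $c=\ell$ it does nothing. Let $\omega^*=(1,1,0)$. For any $T\ge\ell$, the answer is $0$ exactly when $\psi^T(\omega^*)$ is at vertex $1$.

\begin{lemma}\label{lem:jump}
Suppose a store has lookup cost $c$, and $h=\lfloor S/c\rfloor-1\ge1$. If $j\ge1$ and $hS^{j-1}\ge\ell$, then $n^3$ machines find the answer in $j$ further rounds. In these rounds each key receives at most one value on any input.
\end{lemma}

\begin{proof}
Use a machine and a key for each $\omega\in\Omega$. In the first round, machine $\omega$ makes at most $h+1$ lookups and writes $\psi^h(\omega)$ under $\omega$. In each later round it follows $S$ stored pointers and writes the result under $\omega$. A machine that meets missing or inconsistent data writes nothing. In the last round only machine $\omega^*$ runs, and it writes the answer.
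\end{proof}

\subsection{Using Many Machines}

\begin{lemma}\label{lem:brute}
With $P$ unrestricted, $R$ rounds suffice in the strict model if $s^{2R-1}\ge\binom n2$, and in the promise model if $s^{2R-1}\ge n$. Two rounds suffice in the free model.
\end{lemma}

\begin{proof}
For each valid graph $H$ we test a conjunction, using separate machines and keys. In the strict model it says that all $\binom n2$ entries agree with $H$, so no input passes two tests. In the other models it says that the $n$ edges of $H$ are present. In either case a valid input passes only its own test.

A test is a tree of fan-in $s$ whose levels alternate between machines and keys. A machine of round $1$ reads $s$ entries and detects a mismatch if one of them is wrong. A later machine reads up to $s$ keys, and stops and detects a mismatch at the first nonempty one. This costs at most $2s-1$. Before round $R$, a machine that detects a mismatch writes a flag under its parent key. The root is a machine of round $R$, and writes the answer for $H$ if it detects no mismatch. The tree covers $s^{2R-1}$ literals.

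In the free model, a machine for each edge of $H$ flags the key $H$ if that edge is absent. A machine of round $2$ reads this key once, and writes the answer for $H$ if it is empty.
\end{proof}

\begin{lemma}\label{lem:guess}
Let $g,K$ be positive integers with $gK\ge2$. From a store of lookup cost $2$, the answer can be found in $\lceil\log_{gK}\ell\rceil+2$ further rounds with $n^{12gK}$ machines. These rounds obey the strict model if $g,K\le s$, and the free model if $g=1$.
\end{lemma}

\begin{proof}
One round tabulates $\psi$, as in Lemma~\ref{lem:jump}. Treat a missing entry as a fixed point, so that the table defines a map $\psi$ on every input. Put $\psi_i=\psi^{(gK)^i}$. A \emph{guess} is a sequence $\Sigma=(\omega_0,\dots,\omega_K)\in\Omega^{K+1}$. At level $i\ge1$ it \emph{fails at} $j\in[K]$ if $\omega_j\ne\psi_{i-1}^g(\omega_{j-1})$, and it is \emph{true} if it fails nowhere. Exactly one true guess starts at each $\omega_0$, and it ends at $\psi_i(\omega_0)$.

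We spend one round on each level. After it, the key $\Sigma$ holds exactly one flag for each $j$ at which $\Sigma$ fails. At level $1$, a machine for $(\Sigma,j)$ checks this by following $g$ pointers. At level $i+1$ there is a machine for each tuple $(\Sigma,j,\Sigma_1,\dots,\Sigma_g)$ in which $\Sigma_1$ starts at $\omega_{j-1}$, each later guess starts where the previous one ends, and $\Sigma_g$ does \emph{not} end at $\omega_j$. It reads the keys $\Sigma_1,\dots,\Sigma_g$, stopping at the first nonempty one, and flags $\Sigma$ if all are empty. Exactly one chain of $g$ true level-$i$ guesses starts at $\omega_{j-1}$, and it ends at $\psi_i^g(\omega_{j-1})$. So the invariant is maintained on every input.

After $\lceil\log_{gK}\ell\rceil$ levels, one last round has a machine for each guess starting at $\omega^*$. The unique machine that finds its key empty writes the answer. Each key receives at most $K$ values. Apart from the tabulation, a machine spends at most $g-1+K$, and it needs only one read in the free model when $g=1$. A round uses at most $K|\Omega|^{K+1+gK}\le n^{12gK}$ machines.
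\end{proof}

\subsection{Completing the Proofs}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
Let $u=1/\eps$, $b=\lceil n^\eps\rceil$, and $S=9b$. Then $s\ge b$ and $b^u\ge n$, so Lemma~\ref{lem:brute} gives the right column.

For the left column, in the promise and free models, one round gives lookup cost $2$. Lemma~\ref{lem:jump} then has $h\ge b$ and finishes in $\lceil u\rceil$ more rounds.

In the strict model, let $r\ge1$ be an integer nearest to $u/2$, and let $\theta=\max\{0,u-2r\}\in[0,1]$. After $r$ rounds the lookup cost is at most $\lceil b^\theta\rceil+1\le3b^\theta$. Hence $h\ge3b^{1-\theta}-2\ge b^{1-\theta}$ in Lemma~\ref{lem:jump}, and $\lceil u+\theta\rceil$ more rounds suffice. The total is $\lceil u+r+\theta\rceil$, and $r+\theta=\max\{r,u-r\}=u/2+\|u/2\|$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:tradeoff}]
Lemma~\ref{lem:locate} gives lookup cost $2$ after $\lceil\frac12\log_sn\rceil$ rounds in the strict model, and after one round in the others. Let $Q=\lfloor\log P/(12\log n)\rfloor$. If $Q\le S$, then $S=\Omega(B/\log n)$, and we finish with Lemma~\ref{lem:jump}. Otherwise we use Lemma~\ref{lem:guess}. In the free model take $g=1$ and $K=Q=\Omega(B/\log n)$. In the other two take $K=s$ and $g=\min\{s,\lfloor Q/s\rfloor\}$, so that $gK\le Q$ and $gK=\Omega(B'/\log n)$. Since $B,B'\ge n^\eps$, a factor $O(\log n)$ in the base changes the logarithm of $\ell$ by $o(1)$. In every case the number of rounds exceeds the stated expression by at most $4+o(1)$.
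\end{proof}

\end{document}
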